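\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bpr}{\noindent{\sc Proof: }}
\newcommand{\epr}{~\hfill{\rule{1.5mm}{2.4mm}}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\W}{\mathcal W}
\newcommand{\sch}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The critical horizon for the simulation of\\ conditioned diffusions in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\bigskip

We determine up to which time a diffusion conditioned on its terminal point can be simulated at a cost polynomial in the dimension $d$. The drift need not be a gradient, the diffusion matrix may depend on the state, and no convexity or locality is assumed. If the noise has amplitude $\varepsilon$ and the drift expands distances at rate at most one, the critical horizon is $\frac12\log(1/\varepsilon)$, up to an additive term of order $\log\log(d/\varepsilon)$. Before this time, an annealed Metropolis algorithm simulates the bridge and computes the transition density in polynomial time, for typical terminal points. After it, every simulation algorithm needs a superpolynomial number of evaluations of the drift.

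\section{Introduction}

We study the cost of simulating the $d$-dimensional diffusion
\begin{equation}\label{sde}
\dd x_t=b(t,x_t)\dd t+\varepsilon\,\sigma(t,x_t)\dd w_t,\qquad x_0=u,\qquad 0\le t\le T,
\end{equation}
given that $x_T=v$, when $d$ is large. Here $\sigma$ is invertible, $0<\varepsilon\le1$, and the coefficients are known through their values only. Without the conditioning, the Euler scheme has a cost polynomial in $d$. The question is when such a cost can still be achieved with the conditioning.

Conditioned paths are the missing data in the inference for a discretely observed diffusion \cite{RS}. In this application $v$ is produced by the diffusion itself. We shall therefore average the error of an algorithm over the law of $x_T$.

\medskip

Delyon and Hu \cite{DH} showed that the bridge has an explicit density with respect to a diffusion which is pulled towards $v$. Their method was refined in \cite{SMZ,BMS}; other approaches use Markov chains on path space \cite{BRSV} or couplings \cite{BFS}. These results do not control the dependence on $d$. For a system of independent copies of one equation, the relative entropies between bridge and proposal add up, and importance sampling requires a sample of size exponential in their sum \cite{CD}. Recently Blanchet, Jin and Liu \cite{BJL} obtained exact bridges at an expected cost polynomial in $T$. In their work the dimension is fixed, and the algorithm runs on a grid of $\R^d$. For the related problem of filtering, dimension-free local error bounds are known under locality and decay of correlations \cite{RvH}. To our knowledge, no bound polynomial in $d$ was known for the bridges of a general class of nonlinear diffusions.

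\medskip

We choose the unit of time so that two solutions of $\dot x=b(t,x)$ separate at most like $e^t$, and we assume dimension-free bounds on $\nabla^2b$, $\sigma^{\pm1}$, $\nabla\sigma$ and $\nabla^2\sigma$. Let $M$ bound $d$, $1/\varepsilon$ and the other size parameters of the problem, and put
$$T_c=\tfrac12\log(1/\varepsilon).$$
There are two regimes:
\begin{itemize}
\item[1.] If $T\le T_c-\frac34\log\log(M/\delta)-C$, the bridge can be simulated with average error $\delta$ in $(M/\delta)^C$ operations (Theorem \ref{upper}). The transition density can be computed with relative error $\delta$ at the same cost.
\item[2.] If $T=T_c+\Delta$ with $\Delta\ge C$, every algorithm with average error $1/4$ needs $\exp(c\min(d,e^{\Delta/2}))$ evaluations of $b$, even when $\sigma=Id$ (Theorem \ref{lower}).
\end{itemize}
The average over $v$ cannot be dispensed with: for a badly chosen terminal point, $e^{cd}$ evaluations are needed already when $T=1$ (Proposition \ref{worst}).

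The value of $T_c$ is easy to guess. The noise spreads each coordinate over a distance $\varepsilon e^T$, and the quadratic term $\varepsilon^2e^{2T}$ of the drift exceeds the noise level $\varepsilon$ when $T>T_c$. But a Gaussian approximation built on this remark requires $\varepsilon e^{2T}$ to be smaller than a negative power of $d$. In the first regime it is only logarithmically small. The bridge may then be far from Gaussian, and its density may have many local maxima.

\medskip

The algorithm combines known ingredients. The Metropolis moves are those of \cite{BRSV}. Annealing by adding noise to the observation is used in \cite{XGP}, and is a form of Eldan's stochastic localization \cite{El}. The analysis of annealing through weak Poincar\'e inequalities \cite{RW} follows \cite{HMRW}. Two steps of the proof are new. We show that convexity at \emph{typical} points, along the whole annealing path, implies such an inequality; in \cite{NW,XGP}, local convexity is used together with a starting point close to the truth. We then obtain this convexity for bridges by an integration by parts in the manner of Bismut \cite{Bi}, related to Getzler's computation of the curvature of loop spaces \cite{Ge}. The lower bound hides a function which is hard to invert, as is done for posterior sampling in \cite{GJPPX}.

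Sect.~2 contains the general annealing theorem. Sect.~3 treats the first regime and Sect.~4 the second. Four technical lemmas are proved in the Appendix.

\medskip

Throughout, $|\cdot|$ is the Euclidean norm of a vector, a matrix or a tensor, $\|\cdot\|$ is the operator norm, and $A^*$ is the transpose of $A$. The positive constants $c,C$ may change from line to line. They are absolute in Sect.~2 and 4, and depend only on the number $L$ of Assumption 3.1 elsewhere.

\section{An annealing theorem under convexity at typical points}

Let $G:\R^k\to\R^d$ be smooth, let $\omega$ have the standard Gaussian law $\gamma$ on $\R^k$, and let $B$ be an independent Brownian motion. Put $V_s=sG(\omega)+B_s$, so that $V_s/s$ is an observation of $G(\omega)$ with noise of variance $1/s$. The law $\pi_s$ of $\omega$ given $(V_r)_{r\le s}$ has a density proportional to $e^{-W_s}$, where
$$W_s(z)=\tfrac12|z|^2-\ell_s(z),\qquad \ell_s(z)=V_s\cdot G(z)-\tfrac s2|G(z)|^2 .$$
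We want to simulate $\pi_S$ for a given $S>0$.

\medskip

{\bf Assumption 2.1} There are numbers $K\ge2$ and $0<\vartheta\le1/16$ such that:

(i) $k,d,S\le K$, \ $E\exp(|G(\omega)|^2/K^2)\le2$ \ and \ $E\|\nabla G(\omega)\|^8\le K^8$.

(ii) For each $s\in(0,S]$ there is a function $\rho_s=\rho_s(z,V_s)\ge0$ with $E\rho_s(\omega,V_s)^2\le\vartheta^2$ such that, almost surely, for every smooth compactly supported vector field $U$,
\begin{equation}\label{convex}
\int U^*\nabla^2W_s\,U\,\dd\pi_s\ \ge\ \int\Big(\big(\tfrac12-\rho_s\big)|U|^2-\tfrac12|\nabla U|^2\Big)\dd\pi_s .
\end{equation}

For $s=0$, (\ref{convex}) holds with $\rho_0=0$. The error $\rho_s$ is only evaluated at the true point $\omega$, where the residual $V_s-sG(\omega)$ is an independent Gaussian vector. This is what makes (ii) easy to check.

\medskip

{\bf Algorithm.} The input is $V_S$, and the parameters are an angle $a\in(0,1)$ and an integer $N$. Let $m=\lceil84K^3\rceil$ and $s_j=jS/m$.
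\begin{itemize}
\item[1.] Draw $V_{s_1},\dots,V_{s_{m-1}}$ from the Brownian bridge joining $0$ to $V_S$ on $[0,S]$. This is their conditional law given $(\omega,V_S)$. Draw $z$ from $\gamma$.
\item[2.] For $j=1,\dots,m$, repeat $N$ times the following move: draw $\zeta$ from $\gamma$, put $z'=z\cos a+\zeta\sin a$, and replace $z$ by $z'$ with probability $\frac12\min\big(1,\exp(\ell_{s_j}(z')-\ell_{s_j}(z))\big)$.
\end{itemize}

From now on we write $\pi_j,\ell_j$ for $\pi_{s_j},\ell_{s_j}$. We denote by $\hat\pi_j$ the law of $z$ at the end of stage $j$, given $(V_{s_i})_{i\le m}$. By Lemma \ref{ratio} in the Appendix, the ratios $r_j=\dd\pi_{j+1}/\dd\pi_j$ satisfy
\begin{equation}\label{steps}
E\,\pi_j(r_j^4)\le2,\qquad E\,\pi_{j+1}(r_j^{-2})\le2 .
\end{equation}

The first lemma says that the Langevin semigroup quickly makes every bounded function almost locally constant. It is a variant of the argument of Bakry and \'Emery \cite{BE}.

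\begin{lemma}\label{local}
Let $\pi=e^{-W}\dd z$ be a probability measure with $W$ smooth and $\nabla W\in L^2(\pi)$. Suppose that (\ref{convex}) holds for $W$ with a function $\rho$, and put $\bar\rho=\pi(\rho^2)^{1/2}$. Let $P_t$ be the semigroup generated by $\mathcal L=\Delta-\nabla W\cdot\nabla$. Then for every measurable map $\Psi$ from $\R^k$ to the unit ball of a Euclidean space,
$$\pi\big(|\nabla P_t\Psi|^4\big)^{1/2}\le C(\bar\rho+e^{-t/3}),\qquad t\ge2 .$$
\end{lemma}

\bpr
Let $\Phi=(\Phi_i)$ be smooth and compactly supported, with $|\Phi|\le1$. Put $\Gamma=|\nabla\Phi|^2$, $l^2=\pi(|\mathcal L\Phi|^2)$ and $g^2=\pi(|\nabla^2\Phi|^2)$. An integration by parts gives
$$\pi(\Gamma^2)=-\sum_i\int\Phi_i\,(\Gamma\,\mathcal L\Phi_i+\nabla\Gamma\cdot\nabla\Phi_i)\dd\pi\le\int\Gamma\,(|\mathcal L\Phi|+2|\nabla^2\Phi|)\dd\pi ,$$
hence $\pi(\Gamma^2)^{1/2}\le l+2g$. By Bochner's formula and (\ref{convex}) with $U=\nabla\Phi_i$,
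$$l^2=g^2+\sum_i\int\nabla\Phi_i^*\nabla^2W\,\nabla\Phi_i\,\dd\pi\ \ge\ \tfrac12g^2+\tfrac12\pi(\Gamma)-\bar\rho\,(l+2g).$$
Therefore $\frac12g^2+\pi(\Gamma)\le3l^2+9\bar\rho^2$, and so
\begin{equation}\label{boch}
\pi(\Gamma)\le3l^2+9\bar\rho^2,\qquad \pi(\Gamma^2)^{1/2}\le6l+9\bar\rho .
\end{equation}
These inequalities extend to $\Phi=P_t\Psi$, which is smooth by elliptic regularity. Indeed, if $\chi_R=\chi(\cdot/R)$ is a smooth cut-off, then $\mathcal L(\chi_R\Phi)\to\mathcal L\Phi$ in $L^2(\pi)$ because $\nabla W\in L^2(\pi)$, and Fatou's lemma applies to the left-hand sides.

Let $\mathcal E(t)=\pi(|\nabla P_t\Psi|^2)$ and $l(t)^2=\pi(|\mathcal LP_t\Psi|^2)$. The spectral theorem gives $\mathcal E'=-2l^2$, $\mathcal E(1)\le1$ and $l(t)^2\le\mathcal E(t-1)$. By the first inequality of (\ref{boch}), $\mathcal E'\le-\frac23\mathcal E+6\bar\rho^2$, so that $\mathcal E(t)\le e^{-2(t-1)/3}+9\bar\rho^2$ for $t\ge1$. The second inequality of (\ref{boch}) concludes the proof.
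\epr

Lemma \ref{local} does not prevent $\pi$ from being a mixture of distant clusters. The next lemma excludes this for $\pi_j$, and is the main step. The idea is to follow the probability that two independent draws fall in the same cluster. It equals one for $\gamma$. By Lemma \ref{local} and (\ref{steps}), a cluster cannot split in one step. Since $(\pi_j)$ is a martingale, the mean of this probability then cannot decrease. The errors made at the successive steps are added, and not multiplied.

\begin{lemma}\label{global}
Let Assumption 2.1 hold. For each $j\le m$ there is a random variable $Z_j\ge0$ with $EZ_j\le Cm\vartheta^{1/8}$ such that, almost surely, every Lipschitz function $f$ with $|f|\le1$ satisfies
$$\Var_{\pi_j}(f)\le2\vartheta^{-1/2}\pi_j(|\nabla f|^2)+Z_j .$$
\end{lemma}

\bpr
Put $\Lambda=\vartheta^{-1/2}$ and $t=\vartheta^{-1/4}$. Let $\mathcal K$ be the set of locally Lipschitz maps $\Psi$ from $\R^k$ to the unit vectors of $\R_+^n$, where $n$ is arbitrary, and define
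$$e_j=\inf_{\Psi\in\mathcal K}\Big\{|\pi_j(\Psi)|^2+\Lambda\,\pi_j(|\nabla\Psi|^2)\Big\}\le1 .$$
For $x\in\R^n_+$ with $|x|\le1$, the vector $x+(1-|x|)(1,0,\dots,0)$ has norm at least $1/\sqrt2$; let $\mathsf n(x)$ be its normalization. The map $\mathsf n$ is $3$-Lipschitz and fixes unit vectors.

Replacing $\Psi$ by $\mathsf n(\chi_R\Psi)$, we may restrict the infimum to maps which are constant outside a ball. By separability we may then restrict it to a countable family which does not depend on $\pi_j$. So we can select, as a measurable function of $V_{s_j}$, a map $\Psi$ which attains $e_j$ up to $\vartheta^{1/4}$. Set $\Psi_j=\mathsf n(P_t\Psi)\in\mathcal K$, where $P_t$ is the semigroup of $\pi_j$.

Let $\mathcal E=\pi_j(|\nabla\Psi|^2)$. We have $\pi_j(|P_t\Psi-\Psi|^2)\le t\mathcal E$, hence
$$|\pi_j(\Psi_j)|^2-|\pi_j(\Psi)|^2\le6\sqrt{t\mathcal E}\le\Lambda\mathcal E+9t/\Lambda .$$
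Lemma \ref{local} applies to $\pi_j$, since $\nabla W_s(\omega)=\omega-\nabla G(\omega)^*B_s$ is square integrable. With $u_j=|\pi_j(\Psi_j)|^2$ we thus have
\begin{equation}\label{psij}
u_j\le e_j+10\vartheta^{1/4},\qquad E\,\pi_j(|\nabla\Psi_j|^4)\le C\vartheta^2 .
\end{equation}
By (\ref{steps}) and the Cauchy--Schwarz inequality, we also have
$$E\,\pi_j(|\nabla\Psi_{j+1}|^2)=E\,\pi_{j+1}(r_j^{-1}|\nabla\Psi_{j+1}|^2)\le C\vartheta .$$

Let $g_j(z,z')=\Psi_j(z)\cdot\Psi_j(z')\in[0,1]$, so that $u_j=\pi_j^{\otimes2}(g_j)$. The map $\Psi_j\otimes\Psi_{j+1}$ belongs to $\mathcal K$, and its gradient has squared norm $|\nabla\Psi_j|^2+|\nabla\Psi_{j+1}|^2$. Using it as a competitor in the definition of $e_j$, we get
\begin{eqnarray*}
I_j:=\pi_j^{\otimes2}\big(g_j(1-g_{j+1})\big)&=&u_j-|\pi_j(\Psi_j\otimes\Psi_{j+1})|^2\\
&\le&10\vartheta^{1/4}+\Lambda\,\pi_j(|\nabla\Psi_j|^2+|\nabla\Psi_{j+1}|^2),
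\end{eqnarray*}
so that $EI_j\le C\vartheta^{1/4}$. Next, by the Cauchy--Schwarz inequality,
$$u_{j+1}\ge\pi_{j+1}^{\otimes2}(g_j)-\pi_{j+1}^{\otimes2}\big(g_j(1-g_{j+1})\big)\ge|\pi_{j+1}(\Psi_j)|^2-I_j^{1/2}\,\pi_j(r_j^2).$$
The conditional expectation of $\pi_{j+1}(\Psi_j)$ given $(V_r)_{r\le s_j}$ is $\pi_j(\Psi_j)$. Jensen's inequality and (\ref{steps}) therefore give
$$Eu_{j+1}\ge Eu_j-C\vartheta^{1/8}.$$
By the Gaussian Poincar\'e inequality, $u_0\ge1-C\vartheta$. With (\ref{psij}) we obtain $E(1-e_j)\le Cm\vartheta^{1/8}$.

Finally, given $f$, take $\Psi=(\cos\varphi,\sin\varphi)$ with $\varphi=\frac\pi4(1+f)$. Then $|\nabla\Psi|\le|\nabla f|$ and $|f(z)-f(z')|^2\le2|\Psi(z)-\Psi(z')|^2$. Hence
$$\Var_{\pi_j}(f)\le2(1-|\pi_j(\Psi)|^2)\le2\Lambda\,\pi_j(|\nabla f|^2)+2(1-e_j),$$
and we put $Z_j=2(1-e_j)$.
\epr

\begin{theorem}\label{anneal}
There are absolute constants $C_0,C$ with the following property. Let $0<\delta\le1/2$, and let Assumption 2.1 hold with $\vartheta=(\delta/K)^{C_0}$. Then for a choice of $a$ and $N\le(K/\delta)^C$ depending only on $K$ and $\delta$,
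$$E\,\TV(\hat\pi_j,\pi_j)\le\delta,\qquad 0\le j\le m .$$
\end{theorem}

\bpr
The kernel $\Pi_j$ of one move of stage $j$ is reversible for $\pi_j$ and has its spectrum in $[0,1]$. Let $\mathcal D_j$ be its Dirichlet form. Let $\eta_j$ be the probability that $\ell_j(z')-\ell_j(z)<-\log2$ when $z$ has law $\pi_j$.

To bound $E\eta_j$ we may take $z=\omega$. Then $\ell_j(z')-\ell_j(z)=B_{s_j}\cdot X-\frac12s_j|X|^2$ with $X=G(z')-G(\omega)$. Along the arc $\theta\mapsto\omega\cos\theta+\zeta\sin\theta$, position and velocity are independent with law $\gamma$. So $E|X|^8\le K^Ca^8$, and Markov's inequality for the fourth moment gives $E\eta_j\le K^Ca^4$.

We now fix the observations. Let $f$ be measurable with $|f|\le1$, and put
$$\tilde f(z)=\int f(z')\gamma(\dd\zeta),\qquad \psi(z)=\int(f(z')-f(z))^2\gamma(\dd\zeta).$$
Then $(\tilde f-f)^2\le\psi$ and $\pi_j(\psi)\le8\mathcal D_j(f)+4\eta_j$. Moreover $\nabla\tilde f(z)=\cot a\int\zeta\,(f(z')-f(z))\gamma(\dd\zeta)$, so that $|\nabla\tilde f|^2\le a^{-2}\psi$. Lemma \ref{global} applied to $\tilde f$ yields
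\begin{equation}\label{wpi}
\Var_{\pi_j}(f)\le C\vartheta^{-1/2}a^{-2}\big(\mathcal D_j(f)+\eta_j\big)+2Z_j .
\end{equation}

For $A>0$ let $f=\min(r_j^{-1}/A,1)$. The density of $\pi_j\Pi_{j+1}^N$ with respect to $\pi_{j+1}$ is $\Pi_{j+1}^Nr_j^{-1}$, hence
$$\TV(\pi_j\Pi_{j+1}^N,\pi_{j+1})\le A^{-1}\pi_{j+1}(r_j^{-2})+A\,\Var_{\pi_{j+1}}(\Pi_{j+1}^Nf)^{1/2}.$$
By the spectral theorem, $\mathcal D_{j+1}(\Pi_{j+1}^Nf)\le1/N$. So by (\ref{wpi}) the last variance has mean at most $C\varrho$, where
$$\varrho=m\vartheta^{1/8}+K^C\vartheta^{-1/2}a^2+\vartheta^{-1/2}a^{-2}N^{-1}.$$
We take $A=\varrho^{-1/4}$ and use (\ref{steps}). Since Markov kernels contract the total variation, summing over the stages gives $E\,\TV(\hat\pi_j,\pi_j)\le Cm\varrho^{1/4}$. It remains to choose $C_0$, then $a$, then $N$.
\epr

\section{Case when $T$ is below the critical horizon}

\subsection{Assumptions and discretization}

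We need two norms on tensors. If $R=(R_1,\dots,R_d)$ is a bilinear map with values in $\R^d$, we put
$$|R|_\circ=\sup_{|\theta|=1}|R[\theta,\cdot\,]| .$$
This is the operator norm of $\theta\mapsto R[\theta,\cdot\,]$, and it equals $\|\sum_iR_i^2\|^{1/2}$ when the $R_i$ are symmetric. For any tensor, $\|\cdot\|_\star$ denotes the largest operator norm of the matrices obtained by dividing its indices into two nonempty groups.

\medskip

{\bf Assumption 3.1} The functions $b$ and $\sigma$ are smooth in $x$. For some $L\ge1$ and $M\ge3$, and all $s,t,x,\theta$:

(i) $\theta^*\nabla b\,\theta\le|\theta|^2$ and $|\nabla^2b|_\circ\le L$;

(ii) $\|\sigma\|$, $\|\sigma^{-1}\|$, $\|\nabla\sigma\|_\star$ and $\|\nabla^2\sigma\|_\star$ are at most $L$;

(iii) $d$, $1/\varepsilon$, $1/T$, $|u|$, $|b(t,0)|$ and $\|\nabla b\|$ are at most $M$, and
$$|b(t,x)-b(s,x)|+\|\sigma(t,x)-\sigma(s,x)\|\le M(1+|x|)|t-s| .$$

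{\bf Example.} After a change of the unit of time, (i) and (ii) hold with $L$ independent of $d$ for uniformly elliptic lattice systems with finite range, bounded $\sigma$ and bounded derivatives. They also hold for dense systems such as $b(x)=A\varphi(A'x)$, $\sigma(x)=\mathrm{diag}\,\psi(A''x)$, where the matrices have bounded operator norms, $\varphi$ and $\psi$ act coordinatewise with bounded derivatives, and $c\le\psi\le C$. One may add to $b$ any dissipative linear term of polynomial size, for instance a discrete Laplacian. Note that when $\varepsilon^2d$ is large, $\nabla b$ may vary by an amount of order one between typical positions, as it does for $b(x)=(\sqrt{1+|x|^2},0,\dots,0)$. The equation is thus not assumed to be close to a linear one.

\medskip

We first isolate an additive part of the noise. Let $\kappa=1/(2L)$ and $\tilde\sigma=(\kappa^{-2}\sigma\sigma^*-Id)^{1/2}$. The process $x/(\kappa\varepsilon)$ has the same law as the solution of
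\begin{equation}\label{sdey}
\dd y_t=\beta(t,y_t)\dd t+\alpha(t,y_t)\dd w_t+\dd w'_t,\qquad y_0=u/(\kappa\varepsilon),
\end{equation}
where $w'$ is a second Brownian motion, $\beta(t,y)=b(t,\kappa\varepsilon y)/(\kappa\varepsilon)$ and $\alpha(t,y)=\tilde\sigma(t,\kappa\varepsilon y)$. By Lemma \ref{root} in the Appendix,
\begin{equation}\label{bounds}
\begin{array}{c}
\theta^*\nabla\beta\,\theta\le|\theta|^2,\qquad\|\nabla\beta\|\le M,\qquad|\nabla^2\beta|_\circ\le C\varepsilon,\\[1mm]
\|\alpha\|\le C,\qquad\|\nabla\alpha\|_\star\le C\varepsilon,\qquad\|\nabla^2\alpha\|_\star\le C\varepsilon^2 .
\end{array}
\end{equation}
Let $h=T/n$ and $t_i=ih$, and consider the Euler scheme
\begin{equation}\label{euler}
Y_{i+1}=Y_i+h\beta(t_i,Y_i)+\sqrt h\,\alpha(t_i,Y_i)\xi_i+\sqrt h\,\xi_i',\qquad Y_0=y_0 .
\end{equation}
We shall apply Theorem \ref{anneal} with $k=2dn$, $\omega=(\xi_i,\xi_i')_{i<n}$ and $G(\omega)=Y_n$.

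\subsection{Convexity at the true path}

For a random matrix $X$ and $q\ge2$, put $\sch X_q=(E\,\mathrm{tr}(X^*X)^{q/2})^{1/q}$. We use two known inequalities. If $E[X'|X]=0$, then \cite{RX,HNTW}
\begin{equation}\label{smooth}
\sch{X+X'}_q^2\le\sch X_q^2+(q-1)\sch{X'}_q^2 .
\end{equation}
If the $A_j$ are fixed $d_1\times d_2$ matrices and the $\zeta_j$ are independent standard Gaussian variables, then, by integration of the tail bound for Gaussian series in \cite{Tr},
\begin{equation}\label{khin}
\Big(E\Big\|\sum_j\zeta_jA_j\Big\|^q\Big)^{2/q}\le C\big(q+\log(d_1+d_2)\big)\max\Big(\Big\|\sum_jA_j^*A_j\Big\|,\Big\|\sum_jA_jA_j^*\Big\|\Big).
\end{equation}

\begin{proposition}\label{curv}
Let Assumption 3.1 hold. Suppose that $q\ge4+\log k$, $hM^2(1+T)\le1$ and $\varepsilon e^{2T}q^{3/2}\le c$. Then $E\|\nabla G\|^8\le Ce^{8T}$, and Assumption 2.1(ii) holds for every $s>0$ with $\vartheta=e^{-q}$.
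\end{proposition}

\bpr
{\it Step 1: derivatives of the scheme.} At step $i$ the coefficients are evaluated at $(t_i,Y_i)$. Denote by $\alpha^j$ the columns of $\alpha$, and put
$$J_i=Id+h\nabla\beta+\sqrt h\sum_j\xi_i^j\nabla\alpha^j,\qquad J_{l,i}=J_{l-1}\cdots J_i,\qquad J_{i,i}=Id .$$
Let $D_l$ be the derivative of $Y_l$ with respect to $\omega$. For $U=(U_i,U_i')_{i<n}$ and $\tilde U$ in $\R^k$, differentiation of (\ref{euler}) gives
\begin{equation}\label{first}
D_lU=\sqrt h\sum_{i<l}J_{l,i+1}(\alpha U_i+U_i'),\qquad\nabla^2G=\sum_{i<n}J_{n,i+1}Q_i,
\end{equation}
where
\begin{eqnarray}
Q_i[U,\tilde U]&=&h\nabla^2\beta[D_iU,D_i\tilde U]+\sqrt h\,\nabla^2\alpha[D_iU,D_i\tilde U]\,\xi_i\nonumber\\
&&+\sqrt h\,\nabla\alpha[D_iU]\,\tilde U_i+\sqrt h\,\nabla\alpha[D_i\tilde U]\,U_i .\label{Q}
\end{eqnarray}

{\it Step 2: integration by parts.} In this step $V_s$ is fixed and $(\xi_i,\xi_i')_{i<n}$ is the variable of integration. Put $\tau=1/s$, $\lambda=V_s-sG$ and $\lambda_l=J_{n,l}^*\lambda$. Then
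\begin{equation}\label{hess}
\nabla^2W_s=Id+s\nabla G^*\nabla G-\lambda\cdot\nabla^2G,\qquad\nabla_{\xi'_{l-1}}W_s=\xi'_{l-1}-\sqrt h\,\lambda_l .
\end{equation}
The coordinates of $\lambda$ have size $\sqrt s$, so we cannot bound $\lambda\cdot\nabla^2G$ pointwise. Instead we spread each term $Q_i$ over the remaining time. Let
$$a_i=\frac1{T-t_i+\tau},\qquad R_l=\sum_{i<l}a_iJ_{l,i+1}Q_i .$$
Since $\lambda_l\cdot R_l=\sum_{i<l}a_i\,\lambda_{i+1}\cdot Q_i$ and $a_i((n-i)h+\tau)=1$, we have
$$\lambda\cdot\nabla^2G=\sum_{l=1}^nh\,\lambda_l\cdot R_l+\tau\lambda\cdot R_n .$$
The tensor $R_l$ depends only on $\xi_0,\dots,\xi_{l-1}$ and $\xi_0',\dots,\xi'_{l-2}$. By the second identity in (\ref{hess}), an integration by parts in $\xi'_{l-1}$ therefore gives, for a compactly supported field $U$,
$$\int h\,\lambda_l\cdot R_l[U,U]\,\dd\pi_s=\sqrt h\int\Big(\xi'_{l-1}\cdot R_l[U,U]-2\sum_{j=1}^dR_l^j\Big[U,\frac{\partial U}{\partial\xi'^{\,j}_{l-1}}\Big]\Big)\dd\pi_s .$$
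The sum over $j$ is at most $|R_l|_\circ|U||\nabla_{\xi'_{l-1}}U|$ in absolute value. Define
$$H=\sum_{l=1}^n\sqrt h\,\xi'_{l-1}\cdot R_l+\tau\lambda\cdot R_n,\qquad\Theta^2=\sum_{l=1}^nh|R_l|_\circ^2 .$$
We sum over $l$ and use $2\Theta|U||\nabla U|\le2\Theta^2|U|^2+\frac12|\nabla U|^2$. This proves (\ref{convex}) with
$$\rho_s=\big(\|H\|+2\Theta^2-\tfrac12\big)_+ .$$

{\it Step 3: estimates.} We now work under the joint law of $(\omega,V_s)$. Then $\omega$ has law $\gamma$, and $\tau\lambda=\tau B_s$ is an independent Gaussian vector with covariance $\tau Id$. All the matrices below have rank at most $k\le e^q$, so their Schatten norms of order at least $q$ are within a factor $e$ of their operator norms.

Let $\mathcal F_l$ be generated by $(\xi_i,\xi_i')_{i<l}$. Consider an adapted sequence of matrices satisfying $X_{l+1}=(J_l\otimes Id)X_l+X_l'$ with $E[X_l'|\mathcal F_l]=0$. We have $\|Id+h\nabla\beta\|^2\le1+2h+h^2M^2$. By (\ref{bounds}), (\ref{smooth}) and (\ref{khin}), for $q\le r\le3q$,
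$$\sch{X_{l+1}}_r^2\le(1+2h+h^2M^2+Cq^2\varepsilon^2h)\sch{X_l}_r^2+Cq\sch{X_l'}_r^2 .$$
Our hypotheses imply $hM^2T\le1$ and $q^2\varepsilon^2(1+T)\le1$. So for $i\le l$,
\begin{equation}\label{rec}
\sch{X_l}_r^2\le Ce^{2(t_l-t_i)}\sch{X_i}_r^2+Cq\sum_{i\le j<l}e^{2(t_l-t_j)}\sch{X_j'}_r^2 .
\end{equation}
We apply this to $X_l=J_{l,i}$, and we use the bound $\|D_l\|^2\le C\sum_{i<l}h\|J_{l,i+1}\|^2$ given by (\ref{first}). This yields
\begin{equation}\label{JD}
\sch{J_{l,i}}_{3q}\le Ce^{t_l-t_i},\qquad\sch{D_l}_{3q}\le Ce^{t_l},
\end{equation}
and in particular the bound on $\nabla G=D_n$.

We claim that
\begin{equation}\label{Rl}
\big(E|R_l|_\circ^q\big)^{2/q}\le C\varepsilon^2e^{4T}\sum_{i<l}ha_i^2 .
\end{equation}
Write $R_l=R_l^{(1)}+\dots+R_l^{(4)}$ according to the four terms of (\ref{Q}). First,
$$|R_l^{(1)}|_\circ\le C\varepsilon\sum_{i<l}ha_i\|J_{l,i+1}\|\|D_i\|^2 .$$
By (\ref{JD}) and H\"older's inequality, the $L^q$ norm of the right-hand side is at most $C\varepsilon e^T\sum_{i<l}ha_ie^{t_i}$. The Cauchy--Schwarz inequality gives the required bound.

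Next, regard $R_l^{(2)}$ as the $dk\times k$ matrix $U\mapsto R_l^{(2)}[U,\cdot\,]$. It satisfies the recursion above with $X_0=0$ and
$$X_l'=a_l\sqrt h\,(Id\otimes D_l^*)\Big(\sum_j\xi_l^j\nabla^2\alpha^j\Big)D_l,$$
where $\nabla^2\alpha^j$ is regarded as a $d^2\times d$ matrix. Both norms on the right of (\ref{khin}) are at most $\|\nabla^2\alpha\|_\star^2$. Hence $\sch{X_l'}_q^2\le Cq\,ha_l^2\varepsilon^4e^{4t_l}$, and we conclude by (\ref{rec}), since $q\varepsilon\le1$.

Finally, let $|U|=1$. The terms of $R_l^{(3)}[U,\cdot\,]$ act on different blocks $\tilde U_i$, so they are orthogonal. The $i$-th term of $R_l^{(4)}[U,\cdot\,]$ has norm at most $C\varepsilon\sqrt h\,a_i\|J_{l,i+1}\|\|D_i\||U_i|$. Consequently
$$|R_l^{(3)}|_\circ^2+|R_l^{(4)}|_\circ^2\le C\varepsilon^2\sum_{i<l}ha_i^2\|J_{l,i+1}\|^2\|D_i\|^2,$$
and (\ref{JD}) completes the proof of (\ref{Rl}).

It follows from (\ref{Rl}) that, whatever the value of $\tau$,
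$$\Sigma:=\sum_{l=1}^nh\big(E|R_l|_\circ^q\big)^{2/q}+\tau\big(E|R_n|_\circ^q\big)^{2/q}\le C\varepsilon^2e^{4T}\sum_{i<n}ha_i\le C\varepsilon^2e^{4T}q,$$
because $\sum_iha_i\le1+\log n\le q$. By Minkowski's inequality, $(E\Theta^q)^{2/q}\le\Sigma$. If the variables are revealed in the order $\xi_0,\xi_0',\xi_1,\xi_1',\dots,\lambda$, the terms of $H$ are conditionally Gaussian martingale increments. The components of $R_l$ are symmetric, so (\ref{smooth}) and (\ref{khin}) give $\sch H_q^2\le Cq^2\Sigma\le C\varepsilon^2e^{4T}q^3$.

For $c$ small enough, the variable $X=2\|H\|+4\Theta^2$ thus has norm at most $e^{-4}$ in $L^{q/2}$. Since $\rho_s^2\le X^{q/2}$, we get $E\rho_s^2\le e^{-2q}$.
\epr

\subsection{Simulation of the bridge}

Let $\mathbb P_v$ be the law of the solution of (\ref{sde}) given $x_T=v$. We compare laws on path space at the scale of the noise, by means of
$$\W(\mathbb P,\mathbb P')=\inf E\min\Big(1,\ \varepsilon^{-1}\sup_{t\le T}|x_t-x_t'|\Big),$$
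the infimum being over all couplings. If an algorithm with input $v$ returns a path of law $\hat{\mathbb P}_v$, its \emph{average error} is $E\,\W(\hat{\mathbb P}_{x_T},\mathbb P_{x_T})$. An \emph{operation} is an evaluation of $b$ or $\sigma$, a Gaussian or uniform draw, an elementary operation on real numbers, or the square root of a positive matrix.

Our algorithm runs the annealing of Sect.~2 for $G=Y_n$, with input $V_S=Sv/(\kappa\varepsilon)$. It returns $\kappa\varepsilon$ times the polygonal line (\ref{euler}) driven by the final state $z$. It uses neither derivatives of the coefficients nor an initial guess of the path.

\begin{theorem}\label{upper}
Let Assumption 3.1 hold, and let $0<\delta\le1/2$. There is a constant $C$, depending only on $L$, such that if
\begin{equation}\label{horizon}
T\le\tfrac12\log(1/\varepsilon)-\tfrac34\log\log(M/\delta)-C,
\end{equation}
then the parameters of this algorithm can be chosen so that it has average error at most $\delta$ and performs at most $(M/\delta)^C$ operations.
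\end{theorem}

\bpr
Note that $e^T\le M$. We choose successively
$$S=1/\tau=(M/\delta)^{C_1},\quad n=\lceil(M/\delta)^{C_2}\rceil,\quad K=(M/\delta)^{C_3},\quad q=C_4\log(M/\delta),$$
each constant being large with respect to the previous ones. Condition (\ref{horizon}) then gives $\varepsilon e^{2T}q^{3/2}\le c$. By Proposition \ref{curv} and Lemma \ref{disc}, the hypotheses of Theorem \ref{anneal} are satisfied; indeed Assumption 2.1(ii) remains true when $\vartheta$ is increased.

We work with the process $y$ of (\ref{sdey}); since $\kappa\le1$, this can only increase the error. For two random pairs $(v,y)$ and $(v',y')$, each made of a point and a path, let $\mathsf d$ be the infimum over all couplings of
$$E\max\big(1_{v\ne v'},\ \min(1,\sup_t|y_t-y_t'|)\big).$$
It satisfies the triangle inequality, and it is at most the total variation distance. If $v$ and $v'$ have the same law, the part of a coupling on which $v\neq v'$ can be coupled again with $v=v'$ at no extra cost. Denote by $\hat y(v)$ the output for the terminal point $v$. The average error is then at most the distance $\mathsf d$ between $(y_T,\hat y(y_T))$ and $(y_T,y)$.

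Let $y^h$ be the polygonal Euler line driven by the increments of $(w,w')$. Let $\zeta$ be an independent standard Gaussian vector of $\R^d$, and put $\bar v=Y_n+\sqrt\tau\zeta$. Consider the chain
$$(y_T,\hat y(y_T)),\qquad(\bar v,\hat y(\bar v)),\qquad(\bar v,y^h),\qquad(y_T+\sqrt\tau\zeta,\,y),\qquad(y_T,y).$$
By Theorem \ref{anneal}, the second link has length at most $\delta$. For the third, we condition on $(w,w')$ and use a maximal coupling of the two Gaussian vectors. By Lemma \ref{disc}, its length is at most $M^Ch^{1/4}\tau^{-1/2}$. By Lemma \ref{noise}, the fourth has length at most
$$M^C\tau^{1/4}+2E\sup_{t\ge T-\tau^{3/4}}|y_t-y_{T-\tau^{3/4}}|\le M^C\tau^{1/4}.$$
The length of the first link is at most the total variation distance between $y_T$ and $\bar v$, which is bounded by the sum of the third and the fourth. The total is at most $2\delta$, and we replace $\delta$ by $\delta/2$.

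Each of the $mN$ Metropolis moves costs one run of (\ref{euler}), which gives the bound on the number of operations.
\epr

The transition density $p(v)=p(0,u;T,v)$ is the likelihood of the observation, and it is the unknown factor in the normalizing constant of the formula of \cite{DH}. It can be computed in the same way.

\begin{corollary}\label{density}
Under the hypotheses of Theorem \ref{upper}, with a larger constant $C$, one can compute in $(M/\delta)^C$ operations a random number $\hat p(v)$ such that $P(|\hat p(x_T)/p(x_T)-1|>\delta)\le\delta$.
\end{corollary}

\bpr
We keep the notation and the scale of the previous proof. Choose $\tau$ and $n$ so that the total variation distance between $y_T$ and $\bar v$ is at most $c\delta^2$. By Markov's inequality, the ratio of their densities at $y_T$ is within $\delta/4$ of one, except with probability $\delta/4$. It is thus enough to estimate the density of $\bar v$ at the point $\bar v$. It equals
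$$(2\pi\tau)^{-d/2}e^{-|\bar v|^2/(2\tau)}\prod_{j<m}\pi_j\big(e^{\ell_{j+1}-\ell_j}\big).$$
We estimate each factor by an average over $N'$ independent runs with the same $(V_{s_j})_j$. If the samples were exact, the relative error of a factor would have mean square at most $E\pi_j(r_j^2)/N'\le2/N'$. For $N'=\lceil C(m/\delta)^3\rceil$, the product would then have relative error at most $\delta/4$, except with probability $\delta/4$. Finally we apply Theorem \ref{anneal} with accuracy $\delta/(4mN')$, which only changes $C_4$. The samples can then be coupled with exact ones, except with probability $\delta/4$.
\epr

{\bf Remark.} If the diffusion is observed at several instants, the Markov property reduces the simulation of the missing path to Theorem \ref{upper} on each interval. Only the gaps between observations have to satisfy (\ref{horizon}). The exponent $C$ given by the proof is large, and we have not tried to reduce it.

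\section{Case when $T$ is above the critical horizon, or $v$ is atypical}

In this section $\sigma=Id$, $u=0$ and $L=1$. An algorithm may be randomized and adaptive. We count only its evaluations of $b$; all other computations are free.

\subsection{Typical terminal point}

\begin{theorem}\label{lower}
Let $T=\frac12\log(1/\varepsilon)+\Delta$, where $\Delta\ge C$, and let $d\ge C$ and $M\ge C(d+T+1/\varepsilon)$. Suppose that an algorithm makes at most $N$ evaluations of $b$ and has average error at most $1/4$ for every $b$ satisfying Assumption 3.1. Then
$$N\ge\exp\big(c\min(d,e^{\Delta/2})\big).$$
\end{theorem}

\bpr
The drift will amplify $n$ random signs, write an arbitrary function of these signs on other coordinates, and then erase the signs.

{\it Step 1: the drifts.} We describe $y=x/\varepsilon$, whose drift is $\beta(t,y)=b(t,\varepsilon y)/\varepsilon$. The condition on $\nabla^2b$ reads $|\nabla^2\beta|_\circ\le\varepsilon$. Let $n=\lfloor\min(d/5,c_1e^{\Delta/2})\rfloor$ and $R=C_1n\varepsilon^{-1/2}$. The absolute constants $A$ (below), $C_1$ and $c_1$ are chosen in this order. We use $5n$ coordinates $(X,X')\in\R^n\times\R^{4n}$. The others have no drift and play no role.

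Fix a smooth even function $\psi:\R\to[0,1]$ equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. For an arbitrary map $f:\{\pm1\}^n\to\{\pm1\}^{4n}$, put
$$F(X)=f(\mathrm{sign}\,X)\prod_{i=1}^n\psi(X^i/R).$$
This function is smooth, with $\|\nabla F\|\le Cn/R$ and $|\nabla^2F|_\circ\le Cn^{3/2}/R^2$. Consider
$$\dd X_t=\mu(t)X_t\,\dd t+\dd w_t,\qquad\dd X'_t=\big(-\mu(t)_+X_t'+A\chi(t)F(X_t)\big)\dd t+\dd w_t'.$$
Here $\mu(t)=\min(1,T-2-t)$ on $[0,T-2]$, $\mu(t)=0$ on $[T-2,T-1]$, and $\mu(t)=-6T(t-T+1)$ on $[T-1,T]$. The function $\chi(t)=6(t-T+2)_+(T-1-t)_+$ has integral one. For $C_1$ large, Assumption 3.1 holds for every $f$. One evaluation of $b$ requires one evaluation of $f$.

{\it Step 2: the terminal point.} The coordinates of $X_{T-2}$ are independent centred Gaussian variables, with a standard deviation between $e^{T-4}$ and $e^T$. Let $z=\mathrm{sign}\,X_{T-2}$, which is uniform on $\{\pm1\}^n$. Let $\Omega_0$ be the event that $z^iX_t^i\ge R$ for all $i$ and all $t\in[T-2,T-1]$. Then
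$$P(\Omega_0^c)\le CnRe^{-T}=CC_1n^2e^{-\Delta}\le0.01$$
if $c_1$ is small. We can write
$$X_T=e^{-3T}X_{T-1}+\varsigma\zeta,\qquad X_T'=A\int_0^T\chi(t)F(X_t)\dd t+\varsigma'\zeta',$$
where $\varsigma^2\ge c/T$ and $2\le\varsigma'^2\le4$, and where $(\zeta,\zeta')$ is a standard Gaussian vector independent of $(X_t)_{t\le T-1}$. On $\Omega_0$ the integral equals $f(z)$. Moreover $E|e^{-3T}X_{T-1}|/\varsigma\le C\sqrt{nT}e^{-2T}\le0.01$. So the law of $(X_T,X_T')$ is within $0.02$ in total variation of the law of
$$v^f=(\varsigma\zeta,\ Af(z)+\varsigma'\zeta').$$

{\it Step 3: the algorithm inverts $f$.} Run the algorithm on an input $(v,v')$, and let $\hat z$ be the vector of signs of the first $n$ coordinates of its output at time $T-2$. Say that it \emph{succeeds} if $|v'-Af(\hat z)|^2\le400n$.

When the input is the true terminal point, the output can be coupled with $y$ so that their uniform distance is less than $1$ with probability at least $0.7$. On this event and on $\Omega_0$, we have $\hat z=z$ and $X_T'-Af(\hat z)=\varsigma'\zeta'$. Since $P(|\varsigma'\zeta'|^2>400n)\le0.04$, Step 2 shows that for every $f$ the algorithm succeeds on the input $v^f$ with probability at least $1/2$.

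Now let $f$ be uniformly random. Running the algorithm and checking its success takes at most $N+1$ evaluations of $f$. Let $\tilde f$ be obtained from $f$ by drawing the value at $z$ again. Then $v^f$, $\tilde f$ and $z$ are independent. On the input $v^f$, the runs with $f$ and with $\tilde f$ coincide unless the latter evaluates $\tilde f$ at $z$, which has probability at most $(N+1)2^{-n}$. By a union bound over $\hat z$ and the exponential Markov inequality, the run with $\tilde f$ succeeds with probability at most
$$2^ne^{0.4n}\Big(\tfrac12+\tfrac12E\,e^{-(2A+\varsigma'\zeta'^1)^2/1000}\Big)^{4n}\le4^{-n},$$
provided that $A$ is so large that the expectation is below $0.01$. Hence $(N+1)2^{-n}+4^{-n}\ge1/2$, which proves the theorem.
\epr

{\bf Remark.} Let $d\to\infty$, with $M$ and $1/\delta$ polynomial in $d$, and with $\log(1/\varepsilon)/\log\log d\to\infty$. For every fixed $\eta>0$, Theorems \ref{upper} and \ref{lower} show that the cost is polynomial at $T=(1-\eta)T_c$ and superpolynomial at $T=(1+\eta)T_c$. On the other hand, (\ref{horizon}) is void unless $\varepsilon\le c(\log d)^{-3/2}$. We do not know whether its iterated logarithm can be removed.

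\subsection{Arbitrary terminal point}

The next result shows that Theorem \ref{upper} cannot hold for every $v$. When $\varepsilon^2d\ge1$, the bad point can even be taken at a distance of the typical order $\varepsilon\sqrt d$.

\begin{proposition}\label{worst}
Let $T=1$, $d\ge C$ and $M\ge\max(d,1/\varepsilon)$. There is a point $v$ with $|v|\le C\max(1,\varepsilon\sqrt d)$ having the following property. An algorithm which satisfies $\W(\hat{\mathbb P}_v,\mathbb P_v)\le1/4$ for every $b$ satisfying Assumption 3.1 needs at least $e^{cd}$ evaluations of $b$.
\end{proposition}

\bpr
Write $x=(x^1,x')\in\R\times\R^{d-1}$, and put $R=100\max(1,\varepsilon\sqrt d)$ and $v=(AR,0)$. Let $\varphi$ be a smooth radial function with values in $[0,c_0]$, equal to $c_0$ for $|x'|\le1/4$ and to $0$ for $|x'|\ge1/2$. For a small absolute constant $c_0$ we can arrange that $|\nabla\varphi|\le1$ and $\|\nabla^2\varphi\|\le1$. Take a set of $N_0\ge e^{cd}$ unit vectors $\theta$ of $\R^{d-1}$ at mutual distances at least $1$. The drifts
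$$b_\theta(x)=\big(R\,\varphi(x'/R-\theta),\,0\big)$$
satisfy Assumption 3.1, and at any point at most one of them is nonzero.

For $b=0$, the conditioned process $x'$ is $\varepsilon$ times a Brownian bridge from $0$ to $0$. By Doob's inequality, $\sup_t|x_t'|\le R/4$ with probability at least $0.97$. For $b=b_\theta$, the law of $x'$ has, with respect to the previous one, the density
$$Z^{-1}\exp\big((ARI-I^2/2)/\varepsilon^2\big),\qquad I=R\int_0^1\varphi(x_t'/R-\theta)\dd t .$$
Shift the Brownian bridge by $R\theta\min(4t,1,4-4t)$. This shift has relative entropy $4R^2/\varepsilon^2$, and after it $EI\ge c_0R/4$. By Jensen's inequality,
$$\log Z\ge(Ac_0/4-c_0^2/2-4)R^2/\varepsilon^2,$$
so $Z\ge100$ for a large absolute constant $A$. Under $b_\theta$ the event $I=0$ thus has conditional probability at most $0.01$, and outside this event $\sup_t|x_t'|\ge R/2$. The two bridges are therefore at distance $\W\ge0.9$.

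Suppose that the algorithm makes $N$ evaluations. For some $\theta$, its run with $b=0$ meets $\{b_\theta\neq0\}$ with probability at most $N/N_0$. Its outputs for $0$ and for $b_\theta$ are then within $N/N_0$ in total variation. Hence $N/N_0\ge0.4$.
\epr

\section{Appendix}

\begin{lemma}\label{ratio}
Under Assumption 2.1(i), the inequalities (\ref{steps}) hold.
\end{lemma}

\bpr
Let $\bar G_s=\pi_s(G)$. By It\^o's formula, $\dd\log\gamma(e^{\ell_s})=\bar G_s\cdot\dd V_s-\frac12|\bar G_s|^2\dd s$. Hence
$$\log r_j(\omega)=X+\tfrac12\langle X\rangle,\qquad X=\int_{s_j}^{s_{j+1}}(G(\omega)-\bar G_s)\cdot\dd B_s .$$
The two expectations in (\ref{steps}) equal $E\,r_j(\omega)^\nu$ with $\nu=3$ and $\nu=-2$. Since $Ee^{2\nu X-2\nu^2\langle X\rangle}\le1$, the Cauchy--Schwarz inequality bounds both by $(Ee^{21\langle X\rangle})^{1/2}$. By Jensen's inequality, applied first in time and then to the conditional expectation $\bar G_s$,
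$$Ee^{21\langle X\rangle}\le\sup_sE\exp\Big(\frac{21S}m|G(\omega)-\bar G_s|^2\Big)\le E\exp\Big(\frac{84S}m|G(\omega)|^2\Big)\le2 .$$
\epr

In the remaining lemmas, Assumption 3.1 is in force.

\begin{lemma}\label{root}
The norms $\|\tilde\sigma\|$, $\|\nabla\tilde\sigma\|_\star$ and $\|\nabla^2\tilde\sigma\|_\star$ are at most $C$, and
$$\|\tilde\sigma(t,x)-\tilde\sigma(s,x)\|\le CM(1+|x|)|t-s| .$$
\end{lemma}

\bpr
The norm $\|\cdot\|_\star$ is submultiplicative when two tensors of order at least two are contracted along one index. To see this, divide the free indices into inputs and outputs. The two tensors can be ordered so that the first carries an input and the second an output. Regard the contracted index as an output of the first and an input of the second. Up to a permutation of indices, the resulting matrix is $(Id\otimes A_2)(A_1\otimes Id)$, where $A_1$ and $A_2$ are among the matrices which define the two norms.

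Let $A=Id-(4L^2\sigma\sigma^*-Id)/(4L^4)$. Then $\|A\|\le\nu:=1-3/(4L^4)$ and $\tilde\sigma=2L^2(Id-A)^{1/2}$. By the Leibniz rule and submultiplicativity, $\|\nabla(A^j)\|_\star+\|\nabla^2(A^j)\|_\star\le Cj^2\nu^j$. Similarly, $\|A^j(t,x)-A^j(s,x)\|\le Cj\nu^j\|\sigma(t,x)-\sigma(s,x)\|$. It remains to sum the binomial series of $(Id-A)^{1/2}$.
\epr

\begin{lemma}\label{disc}
Suppose that $e^T\le M$ and $hM^2(1+T)\le1$. Then
$$E\exp\Big(M^{-C}\sup_t\big(|y_t|^2+|y^h_t|^2\big)\Big)\le2,\qquad E\sup_t|y_t-y^h_t|\le M^Ch^{1/4}.$$
\end{lemma}

\bpr
Let $X_i$ be the sum of the noise terms in the first $i$ steps of (\ref{euler}). The map $y\mapsto y+h\beta(t_i,y)$ is $(1+h+h^2M^2)$-Lipschitz, so
$$|Y_{i+1}-X_{i+1}|\le(1+h+h^2M^2)|Y_i-X_i|+h|\beta(t_i,X_i)| .$$
Hence $\max_i|Y_i|\le M^C(1+\max_i|X_i|)$. Each coordinate of $X$ is a martingale with conditionally Gaussian increments of variance at most $Ch$, and so its maximum has a Gaussian tail. The same argument applies to $y$ in continuous time. This proves the first bound.

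Let $\bar y$ be the solution of (\ref{sdey}) with the coefficients frozen at $(t_i,Y_i)$ on $[t_i,t_{i+1})$, so that $\bar y_{t_i}=Y_i$. On this interval put
$$g_t=|\beta(t,\bar y_t)-\beta(t_i,Y_i)|+|\alpha(t,\bar y_t)-\alpha(t_i,Y_i)| .$$
By the first bound, $Eg_t^2\le M^Ch$. Let $e_t=y_t-\bar y_t$. By (\ref{bounds}), $\beta$ is one-sided Lipschitz with constant $1$, and $\alpha$ is $C$-Lipschitz for the norm $|\cdot|$. By It\^o's formula, $|e_t|^2$ is at most $C\int_0^t(|e_s|^2+g_s^2)\dd s$ plus a martingale whose bracket is at most $C\int_0^t|e_s|^2(|e_s|^2+g_s^2)\dd s$. The Burkholder--Davis--Gundy and Gronwall inequalities give $E\sup_t|e_t|^2\le e^{CT}M^Ch\le M^Ch$.

Finally, the oscillation of $y$ on each of the $n$ intervals has fourth moment at most $M^Ch^2$. So the largest oscillation has mean at most $M^Ch^{1/4}$.
\epr

The last lemma uses the one-step approximation of Fournier and Printems \cite{FP}.

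\begin{lemma}\label{noise}
Suppose that $e^T\le M$ and $\tau^{3/4}\le\min(1,T)$. Let $\mu_r$ be the joint law of $(y_t)_{t\le T-\tau^{3/4}}$ and $y_T+\sqrt r\zeta$. Then $\TV(\mu_\tau,\mu_0)\le M^C\tau^{1/4}$.
\end{lemma}

\bpr
For $0<r\le\tau$, put $t=T-r^{3/4}$ and
$$\tilde y=y_t+\alpha(t,y_t)(w_T-w_t)+w_T'-w_t' .$$
Then $E|y_T-\tilde y|\le M^Cr^{3/4}$. So replacing $y_T$ by $\tilde y$ changes $\mu_r$ and $\mu_{r/2}$ by at most $M^Cr^{3/4}/\sqrt r$ in total variation.

Given the past up to time $t$, the vectors $\tilde y+\sqrt r\zeta$ and $\tilde y+\sqrt{r/2}\,\zeta$ are Gaussian with the same mean. Their covariances are at least $r^{3/4}Id$ and differ by $\frac r2Id$. By Pinsker's inequality, their laws are within $C\sqrt d\,r^{1/4}$ in total variation.

Thus $\TV(\mu_r,\mu_{r/2})\le M^Cr^{1/4}$. We sum over $r=2^{-j}\tau$, $j\ge0$, and use the weak convergence of $\mu_r$ to $\mu_0$.
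\epr

\end{document}
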